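\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Hypersurfaces containing infinitely many circles]{Hypersurfaces in four-space containing\\ infinitely many circles through each point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analytic hypersurface in $\R^4$ with infinitely many circles through each point is shown to belong to one of six explicit types. Two of the types are given by quaternionic formulas and have degrees $8$ and $12$. We obtain the corresponding list in any codimension, and also for $n$-dimensional submanifolds with a $(2n-5)$-parameter set of circles through each point. As a consequence we list the circle-connected real varieties of dimensions $3$ and $4$, with arbitrary singularities. These are the first cases of a problem of Koll\'ar.
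\end{abstract}

\maketitle

\section{Introduction}

What does a submanifold of Euclidean space look like if it carries many circles? For surfaces this question of Kummer and Darboux has been answered. In particular, a surface in $\R^3$ with infinitely many circles through each point is a sphere. In this paper we pass to the next dimension, where the answer is much richer.

Lines and planes are counted among circles and spheres, and M\"obius transformations may reverse orientation. An \emph{analytic $n$-fold} is a connected $n$-dimensional real analytic submanifold $\Phi\subset\R^N$. It \emph{contains a circle through $p$} if it contains an arc of this circle with $p$ in its interior. We identify $\R^4$ with the quaternions $\HH$.

Three classical objects enter the answer. A \emph{cyclide} is a hypersurface
\[
a|x|^4+|x|^2\langle b,x\rangle+P(x)=0,\qquad \deg P\le 2 .
\]
A \emph{Veronese surface} is a M\"obius image of the surface $\R\PP^2\subset S^4$ formed by the symmetric $3\times3$ matrices with eigenvalues $-1,-1,2$. A \emph{Steiner $n$-fold} in $\R^N$ is the set
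\[
\{\,x:\ (s_0(x):\dots:s_r(x))\in W\,\},\qquad r=N-n+2,
\]
where the $s_i$ are linearly independent functions of the form $a|x|^2+\langle b,x\rangle+c$, and $W\subset\PP^r$ is an algebraic surface parametrized by real quadratic forms in three variables. The cylinder over Steiner's Roman surface is an example.

\begin{theorem}\label{main}
Suppose that an analytic hypersurface in $\R^4=\HH$ contains infinitely many circles through each of its points. Then, after a M\"obius transformation, a nonempty open part of it lies in one of the following sets:
\begin{enumerate}
\item a cyclide;
\item the union of a one-parameter analytic family of $2$-spheres;
\item the union of a one-parameter analytic family of Veronese surfaces;
\item a Steiner hypersurface;
\item a \emph{Hopf hypersurface}, that is, the set
\[
\{\,a(x)b(x)^{-1}:\ x\in\R^5,\ x_1^2+x_2^2+x_3^2=x_4^2+x_5^2,\ b(x)\neq0\,\},
\]
where $a,b\colon\R^5\to\HH$ are $\R$-linear;
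\item a \emph{Lagrangian hypersurface}, defined as follows. Fix $\R$-linear maps $\rho,\sigma,\tau\colon\R^4\to\HH$. For each Lagrangian plane $\langle v_1,v_2\rangle$ of the symplectic space $\R^4$ such that the system
\begin{equation}\label{system}
\rho(v_i)=q\,\tau(v_i)+r\,\sigma(v_i),\qquad i=1,2,
\end{equation}
has a unique solution $(q,r)\in\HH^2$, take the point $q$.
\end{enumerate}
\end{theorem}

In cases (1) and (4)--(6) the whole hypersurface lies in the Zariski closure of the set, by analyticity. All six types occur (Examples~\ref{ex1}--\ref{ex3}), although we do not assert that every member of a type has infinitely many real circles through each point. General hypersurfaces of types (1), (4), (5), (6) have degrees $4$, $8$, $8$, $12$ as subvarieties of $S^4\subset\PP^5$.

Most of the proof works in any dimension and codimension. The circles contained in an analytic $n$-fold and passing through a given point form a real algebraic set of dimension at most $2n-2$. The next theorem covers the four largest values of this dimension. For $n=3$ its hypothesis just says that the set is infinite.

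\begin{theorem}\label{general}
Let $n\ge3$. Suppose that an analytic $n$-fold in $\R^N$ contains a set of circles of dimension at least $2n-5$ through each of its points. Then a nonempty open part of it lies in one of the following sets:
\begin{enumerate}
\item[(a)] the union of a one-parameter analytic family of $(n-1)$-spheres or, for $n=3$, of Veronese surfaces;
\item[(b)] an $n$-sphere, or a cyclide in an $(n+1)$-sphere;
\item[(c)] a Steiner $n$-fold;
\item[(d)] a birational image of $\R\PP^3$, of $\R\PP^4$, or of the quadric $x_1^2+x_2^2+x_3^2=x_4^2+x_5^2$ under a map to $S^N\subset\R\PP^{N+1}$ given by quadratic forms;
\item[(e)] a birational image of $\CC\PP^2$, or of the zero set of an indefinite Hermitian form in $\CC\PP^2$, under a map to $S^N\subset\R\PP^{N+1}$ given by Hermitian forms.
\end{enumerate}
\end{theorem}

Let us recall what is known for surfaces. Takeuchi \cite{Ta} proved that a torus in $\R^3$ cannot contain seven circles through each point. Nilov and Skopenkov \cite{NS} showed that a line and a circle through each point force a surface to be a quadric, and raised the problem of several circles. It was solved in $\R^3$ by Skopenkov and Krasauskas \cite{SK}, building on the work of Schicho \cite{Sch}; see \cite{Lu,FLS} for extensions and refinements. Koll\'ar \cite[Theorem~23]{Ko} proved that a surface in $S^N$ with a circle through any two points is a sphere or a Veronese surface.

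In the same paper Koll\'ar asked for the real varieties of higher dimension in $S^N$ in which any two points are joined by a circle \cite[Problem~25]{Ko}. We give the list in dimensions $3$ and $4$ (Theorem~\ref{kollar}). Smooth complex conic-connected varieties were studied by Ionescu and Russo \cite{IR}. Their results do not apply to Theorem~\ref{main}, where the hypersurfaces are usually neither smooth over $\CC$ nor conic-connected. The complex threefolds that we meet have ruled hyperplane sections, and such threefolds are studied in \cite{CF,CiF}. We do not use these classifications. Our task is to decide which real forms can be mapped to a sphere, and how.

Type (5) comes from the quaternionic Hopf map, which takes lines to circles. Timorin \cite{Ti2} proved that, apart from central projections, it gives all local analytic diffeomorphisms $\R\PP^4\to S^4$ with this property. We have not found type (6) in the literature.

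Section~\ref{proofs} contains the proofs of both theorems. In Section~\ref{variations} we treat Koll\'ar's problem and hypersurfaces of higher dimension, and give the examples.

\section{Proofs}\label{proofs}

We view $\R^N\cup\{\infty\}=S^N$ as the set of real points of a complex quadric $Q\subset\PP^{N+1}$, given by a form $\langle\cdot,\cdot\rangle$ of signature $(N+1,1)$. Varieties are complex, and \emph{real} means invariant under conjugation. The following fact is used repeatedly:
\begin{equation}\label{noline}
\text{\emph{the quadric $Q$ contains no real line.}}
\end{equation}
For instance, an irreducible subvariety of $Q$ of degree $2$ with Zariski dense real points is the section of $Q$ by its own span, and hence is a sphere. We freely use the Bertini theorem, the Hodge index theorem, and the Kawamata--Viehweg vanishing theorem: $H^i(K+D)=0$ for $i>0$ if $D$ is nef and big \cite{La}.

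A \emph{family} on an analytic $n$-fold $\Phi$ is a connected analytic manifold $T$ of distinct circles, each with a marked open arc in $\Phi$ depending analytically on the circle. We require that the manifold $U$ of pairs $(C,p)$, where $p$ lies on the arc of $C\in T$, projects submersively to $\Phi$. The family is \emph{imprimitive} if there is a nonconstant analytic function $u$ on a domain in $\Phi$ such that, on some nonempty open subset of $U$, the value $u(p)$ depends only on $C$. Otherwise it is \emph{primitive}.

\begin{lemma}\label{algebraic}
If an analytic $n$-fold $\Phi$, $n\geq2$, has a primitive family of dimension at least $3n-6$, then the Zariski closure of $\Phi$ has dimension $n$.
\end{lemma}

We start with two elementary claims.

\begin{claim}\label{exists}
The circles through $p$ contained in $\Phi$ form a real algebraic set $\mathcal C_p$. If $\dim\mathcal C_p\ge k$ for all $p$, then $\Phi$ has a family of dimension at least $n+k-1$.
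\end{claim}

\begin{proof}
The circles through $p$ are the curves $\gamma(t)=p+(tv+t^2a)/(1+t^2|a|^2)$, where $|v|=1$ and $a\perp v$. Let $\Theta=0$ be a local system of equations of $\Phi$. The Taylor coefficients of $\Theta(\gamma(t))$ are polynomials in $v$ and $a$, which proves the first assertion.

The set of pairs $(C,p)$ with $C\in\mathcal C_p$ is locally the zero set of the analytic function $\int_0^\varepsilon|\Theta(\gamma(t))|^2dt$. Split it into countably many analytic manifolds on which the projections to $\Phi$ and to the space of circles have constant rank. By Sard's theorem, one of them projects submersively to $\Phi$ with fibres of dimension at least $k$. The fibres of the other projection have dimension at most $1$, so its image contains the required family.
\end{proof}

\begin{claim}\label{sweep}
Let $T_p\subset\mathcal C_p$ be a connected $k$-dimensional analytic manifold, and let $\Sigma_p$ be the Zariski closure of the union of its circles.

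\noindent\textup{(1)} The arcs of these circles sweep out a set of dimension at least $k/2+1$.

\noindent\textup{(2)} We have $\dim\Sigma_p\le n$, and in the case of equality $\Phi\subset\Sigma_p$.
\end{claim}

\begin{proof}
(1) Consider pairs $(C,q)$ with $q\in C\in T_p$ and $q\ne p$. Near a pair at which the map $(C,q)\mapsto q$ has maximal rank $m$, its image is an $m$-dimensional manifold. The pair is determined by $q$ and the tangent line to $C$ at $q$, and this line is tangent to the image. Thus $k+1\le 2m-1$.

(2) The real Zariski closure of $T_p$ lies in $\mathcal C_p$. Take a small semialgebraic neighbourhood of a smooth point of this closure, and short arcs of its circles around $p$. They form a semialgebraic subset of $\Phi$ which is Zariski dense in the irreducible variety $\Sigma_p$. So this subset has dimension $\dim\Sigma_p$, and the assertion follows by analyticity.
\end{proof}

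By (1), for a family of dimension at least $3n-6$ the arcs through a point sweep out a set of dimension at least $n-1$. For a family of dimension at least $3n-4$ they sweep out a set of dimension $n$, and so such a family is primitive.

\begin{proof}[Proof of Lemma~\ref{algebraic}]
As in \cite{NS,Sch}, we capture the circles by incidence conditions. By Claim~\ref{sweep} we may assume that the varieties $\Sigma_p$ defined by the circles of $T$ have dimension $n-1$. Consider triples $(p,C,q)$ with $p,q$ on the arc of $C\in T$. The map $(p,C,q)\mapsto(p,q)$ has maximal rank $2n-1$. We work near a triple where this rank is attained. There the image is a hypersurface $\delta(p,q)=0$ in $\Phi\times\Phi$. Both partial differentials of $\delta$ are nonzero, because both projections of the space of triples to $\Phi$ are submersions. The hypersurface $\Delta_p=\{q:\delta(p,q)=0\}$ of $\Phi$ is a Zariski dense subset of $\Sigma_p$.

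Suppose that the arcs are tangent to the hypersurfaces $\Delta_p$ at all common points. Then the preimage of $\Delta_p$ in $U$ is tangent to the fibres of $U\to T$, so each arc meeting $\Delta_p$ lies in it. Choose a curve $p(t)$ along which $\partial\delta/\partial t\ne0$, and solve $\delta(p(t),q)=0$ for $t=u(q)$. The function $u$ is constant on the arcs, contrary to primitivity.

So some arc $C_1$ crosses some $\Delta_{p_1}$ transversally. Let $B$ be the Zariski closure of $T$ in the space of conics. After a perturbation, $C_1$ is a smooth point of $B$. Let $\Omega$ be a small connected neighbourhood of $C_1$ in $B(\R)$. Extend $\delta(p,q)$ analytically to the points $q\in\R^N$ near the crossing point. For $C\in\Omega$ and $p$ near $p_1$, the circle $C$ has a unique nearby point $q(C,p)$ with $\delta(p,q(C,p))=0$, and this point depends analytically on $(C,p)$.

Let us show that $q(C,p)\in\Phi$. Fix $p$, and let $I\subset B\times\Sigma_p$ be the Zariski closure of the set of pairs $(C,q(C,p))$ with $C\in T$ near $C_1$. It is irreducible, dominates both factors, and consists of pairs $(C,q)$ with $q\in C$. Hence at some pair of this set the projection $I\to B$ is smooth and $q$ is a smooth point of $\Sigma_p$. Near $q$ the real points of $\Sigma_p$ are those of $\Delta_p$. Therefore every nearby circle of $B(\R)$ meets $\Delta_p$ near $q$. So $q(C,p)\in\Phi$ for $C$ in an open subset of $\Omega$, and by analyticity for all $C\in\Omega$.

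As $p$ varies, $q(C,p)$ runs over an arc of $C$. Thus an open set of real points of the universal conic over $B$ is mapped into $\Phi$. The variety swept out by the conics of $B$ is therefore $n$-dimensional, and it contains $\Phi$.
\end{proof}

From here until the proof of Theorem~\ref{general} we keep the assumptions of Lemma~\ref{algebraic}. Let $X\subset Q$ be the Zariski closure of $\Phi$, let $\tilde X\to X$ be a real resolution, and let $K$ and $L$ be the canonical and the hyperplane class on $\tilde X$. We blow up $\tilde X$ further whenever a rational map has to be made regular. Let
\[
\tilde X=X_n\supset X_{n-1}\supset\dots\supset X_2=S\supset X_1=\Gamma
\]
be successive general real members of $|L|$. Denote by $d=L^n$ the degree of $X$, and by $g$ the genus of $\Gamma$. Let $C\subset\tilde X$ be the strict transform of a general conic of the family. Finally, put
\[
A=K+(n-1)L .
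\]

\begin{claim}\label{numbers}
\textup{(1)} The conics of $T$ do not all lie in members of a one-parameter algebraic family of hypersurfaces of $X$.

\noindent\textup{(2)} The variety $\tilde X$ is rationally connected. A divisor $D$ has $h^0(D)=0$ if $D\cdot C<0$, and $h^0(D)\le1$ if $D\cdot C=0$.

\noindent\textup{(3)} $A\cdot C\le 3n-5-\dim T\le 1$.
\end{claim}

\begin{proof}
(1) Otherwise, near a general point of $U$, the parameter of the hypersurface containing the conic is a nonconstant analytic function of the point of $\Phi$. Its real or imaginary part contradicts primitivity.

(2) By (1), no nonconstant rational function is constant on general conics. Apply this to the ratio of two sections of $D$, and to functions on the base of the maximal rationally connected fibration \cite[IV.5]{Ko96}. An effective divisor has nonnegative degree on $C$ because the conics cover $X$.

(3) The smooth rational curve $C$ is a general member of a covering family, and hence is free. So its deformations have dimension $-K\cdot C+n-3$ \cite[II.3]{Ko96}. It remains to use $L\cdot C=2$. This part does not need primitivity.
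\end{proof}

\begin{claim}\label{sections}
For $j\ge2$ and $i>0$ we have $H^i(X_j,\cO)=0$. The restriction $H^0(\tilde X,A)\to H^0(\Gamma,K_\Gamma)$ is bijective.
\end{claim}

\begin{proof}
For $j=n$ the vanishing follows from rational connectedness. Since $H^i(X_j,-L)=0$ for $i<j$, descending induction gives $H^i(X_j,\cO)=0$ for $0<i<j$. Hence $H^1(X_j,K_{X_j}+tL)=0$ for $t\ge0$ and $j\ge 2$, and the restrictions
\[
H^0(X_j,K_{X_j}+(t+1)L)\to H^0(X_{j-1},K_{X_{j-1}}+tL)
\]
are onto. By Claim~\ref{numbers}, $H^0(A-L)=0$. So $H^0(X_j,K_{X_j}+(j-2)L)=0$ for all $j\ge2$. This implies $H^j(X_j,\cO)=0$, and shows that the restrictions with $t=j-2$ are injective.
\end{proof}

We now sort the varieties $X$ according to $g=h^0(A)$.

\begin{lemma}\label{low}
If $g=0$, then $X$ is a sphere or a Veronese surface. If $g=1$ and $n\ge3$, then one of the following holds: $d=4$ and $X$ is a cyclide in an $(n+1)$-sphere; $d=6$ and $X$ is as in Theorem~\ref{general}(e); $d=8$ and $X$ is a birational image of $\PP^3$ under a real quadratic map.
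\end{lemma}

\begin{proof}
By Claim~\ref{sections}, $h^0(L)=n-1+h^0(\Gamma,L)=d+n-g$. Let $X'\subset\PP^{d+n-g-1}$ be the image of $\tilde X$ under the complete system $|L|$. Then $X$ is a birational projection of $X'$ from a real centre disjoint from $X'$. By \eqref{noline}, $X'$ contains no real line. In particular it is not a cone, because the vertex of a real cone is real.

We use the Del Pezzo--Bertini theorem \cite{EH}: a nondegenerate variety has degree at least its codimension plus one, and equality holds only for linear spaces, quadrics, rational normal scrolls, the Veronese surface, and cones over these.

Let $g=0$. Then $X'$ has minimal degree. A smooth scroll of degree at least $3$ has a unique ruling through a general real point, and this ruling would be real. So either $X$ is a sphere, or it is a birational quadratic image of $\PP^2$ of degree $4$. In the second case it is a Veronese surface by Koll\'ar's theorem quoted in the introduction.

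Let $g=1$. On $S$, the class $K_S+L$ is represented by an effective divisor $Z$ with $Z\cdot L=0$. If $Z\ne0$, then $Z^2<0$, so some component $Z_0$ has $K_S\cdot Z_0=Z\cdot Z_0<0$ and $Z_0^2<0$. It is a $(-1)$-curve of degree $0$. Contracting such curves one by one, we reach a surface with $L=-K_S$. Noether's formula now gives $d=10-b_2\le9$. Moreover $d$ is even, since there is an open set of real subspaces of codimension $n$ missing $S^N$. Hence $d\in\{4,6,8\}$.

If $d=4$, then $X$ spans a real $\PP^{n+2}$. It is a divisor of degree $4$ on the smooth quadric $Q\cap\PP^{n+2}$, so it is cut out by a second quadric. This means that $X$ is a cyclide. Now let $d\ge6$.

Case 1: \emph{$X'$ is smooth.} The effective divisor $A$ is contracted, because $A\cdot L^{n-1}=0$. So $-K_{X'}=(n-1)L$. By the Fujita--Iskovskikh theorem \cite[Theorem~8.11]{Fu}, a manifold of dimension $n\geq3$ with this property is $(\PP^3,\cO(2))$ if $d=8$. If $d=6$, it is $(\PP^1)^3$, or $\PP^2\times\PP^2$, or a hyperplane section of the latter. Conjugation preserves one of the three families of lines on $(\PP^1)^3$, so this variety is excluded. For the same reason conjugation must interchange the two projections to $\PP^2$ of the other two sextics. Their real points are then the points $(z,\bar z)$, and their real linear forms are the Hermitian forms in $z$. This is case (e).

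Case 2: \emph{$X'$ has a singular point $v$.} Following Fujita \cite[\S9]{Fu}, project from $v$. As $X'$ is not a cone, the image is an $n$-fold of degree at most $d-2$ spanning $\PP^{d+n-3}$. So the projection is birational, and its image has minimal degree $d-2\ge4$.

Suppose that the image is a cone over the Veronese surface. Then $d=6$, and a further linear projection maps $X'$ onto this surface. Let $M$ be the pullback of $\cO_{\PP^2}(1)$. The class $L-2M$ is effective, so $M\cdot L^{n-1}\le3$. By the Hodge index theorem on $S$, the degree $M^2\cdot L^{n-2}$ of a general fibre is at most $9/6$. Thus the fibre is a linear space. The Veronese surface has no lines, so the fibre through a general real point is the union of all lines of $X'$ through this point. Hence it is real, a contradiction.

So the image is a scroll. Its rulings give a pencil of divisors $G\subset X'$, each lying in a $\PP^n$. The elliptic normal curve $\Gamma$ has no trisecants and no pencil of degree $1$. Hence a general $G$ is an irreducible quadric. Let $\bar G$ be the conjugate pencil. On $S$ we have $G^2=\bar G^2=0$ and $(G+\bar G)^2d\le16$, so $G\cdot\bar G\le1$. If the two pencils were different, the fibre of their product map through a general real point would be a real linear space of dimension $n-2$. So the pencil is real, and its general member through a real point is a smooth quadric.

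The spans of the quadrics form a real bundle $\PP(\cO(a_0)\oplus\dots\oplus\cO(a_n))$ over $\PP^1$, with $0=a_0\le\dots\le a_n$ and $\sum a_i=d-2$. In it $X'$ is given by a quadratic form whose coefficients have degrees $a_i+a_j+b$, where $d=2(d-2)+b$. Its determinant is nonzero and has degree $2(d-2)-(n+1)(d-4)$. This forces $n=3$ and $d=6$, and then $a_0+a_3=a_1+a_2=2$. If $(a_i)=(0,0,2,2)$, the quadrics contain the real line $x_2=x_3=0$. So $(a_i)=(0,1,1,2)$.

Absorbing the terms divisible by $x_3$ into $x_0x_3$, we bring the form to $x_0x_3=x_1^2\pm x_2^2$. The sign is plus since there are no real lines. Put $x_3=1$ and $w=x_1+ix_2$, and let $(s:t)$ be the coordinate on $\PP^1$. Then $X'$ is parametrized by $s^2,st,t^2,|w|^2$ and the real and imaginary parts of $sw,tw$. These are the Hermitian forms in $z=(s:t:w)$ on the hypersurface $\operatorname{Im}z_0\bar z_1=0$. This is again case (e).
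\end{proof}

Let $R\subset\PP^4$ be the real quadric $x_1^2+x_2^2+x_3^2=x_4^2+x_5^2$.

\begin{lemma}\label{high}
If $n\ge3$ and $g\ge2$, then one of the following holds:
\begin{enumerate}
\item $g=2$ and $X$ is swept out by a pencil of $(n-1)$-spheres;
\item $g=3$ and $X$ is a component of a Steiner $n$-fold;
\item $g=5$ and $X$ is a birational image of $\PP^4$ under a real quadratic map;
\item $X$ is a birational image of $R$ under a real quadratic map with finitely many base points.
\end{enumerate}
\end{lemma}

The idea is that the adjoint system $|A|$ turns the conics into lines. It was used for smooth threefolds in $\PP^5$ by Mezzetti and Portelli \cite{MP}.

Write $|A|=|M|+F$, where $|M|$ is free and $F$ is the fixed part. Let $\varphi\colon\tilde X\to Y\subset\PP^{g-1}$ be the real morphism given by $|M|$, with image $Y$ of dimension $m$. Claim~\ref{numbers} gives $1\le M\cdot C\le A\cdot C\le1$. So $\varphi$ maps $C$ isomorphically onto a line. Put $d_j=M^j\cdot L^{n-j}$. By Claim~\ref{sections} the system $|M|$ cuts out the canonical system on $\Gamma$, so $d_1=2g-2$. The Hodge index theorem gives $d_{j-1}d_{j+1}\le d_j^2$.

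A general fibre of $\varphi$ has degree $d_m/\deg Y$. Its component through a general real point is real. By \eqref{noline}, \emph{this component is not a linear space unless $m=n$.}

\begin{claim}\label{birational}
If $m\ge3$, then $\varphi$ is birational, and $Y$ is $\PP^3$, or $\PP^4$, or a quadric in $\PP^4$.
\end{claim}

\begin{proof}
The class $M$ is big on $X_3$. So $H^1(X_j,K_{X_j}+(j-3)L+M)=0$ for $j\ge3$. Also $H^1(S,K_S)=0$. Hence, for a general curve $\Gamma'\subset S$ cut out by $|M|$, the restriction
\[
H^0(\tilde X,A-L+M)\to H^0(\Gamma',K_{\Gamma'})
\]
is onto. Since $(A-L+M)\cdot C=0$, the genus of $\Gamma'$ is at most $1$. As $K_{\Gamma'}=(2M+F-L)|_{\Gamma'}$, we get $2d_2\le d_1$, that is, $d_2\le g-1$.

The threefold $\varphi(X_3)$ contains the canonical image of $\Gamma$, and so spans $\PP^{g-1}$. Therefore
\[
g-3\le d_3\le d_2^2/d_1\le (g-1)/2 .
\]
So $g=4$ or $g=5$. If $g=4$, then $Y=\PP^3$ and $d_3=1$. If $g=5$, then $d_3=2$ and $d_2=4$. In this case either $Y$ is a quadric threefold, or $Y=\PP^4$ and $d_4\le d_3^2/d_2=1$. In all cases a general fibre has degree $1$, so it is a point.
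\end{proof}

\begin{claim}\label{space}
If $Y=\PP^3$, then $X$ is a birational image of $R$ under a real quadratic map.
\end{claim}

\begin{proof}
Let $\psi\colon\PP^3\dashrightarrow X$ be inverse to $\varphi$, given by coprime real forms of degree $k$. The members of $|A|$ are mapped to surfaces of degree $2k-4$, so $k\ge3$. Since $\psi$ takes the lines $\varphi(C)$ to conics, these lines meet the base locus. They depend on at least three parameters, so they are dense among all lines meeting some real irreducible base curve $Z$. By Claim~\ref{numbers}(1), $Z$ is not a line. A general line meeting $Z$ contains no other base point. Hence $\psi$ has multiplicity $k-2$ along $Z$.

It follows that the images of the members of $|K+2L|$ have multiplicity at least $2(k-2)-1$ along $Z$. Their moving parts are the planes. So their fixed part is a surface of degree $2k-5$ with multiplicity $2k-5$ along $Z$. Every point of $Z$ is a vertex of this surface, and hence $Z$ is a plane curve. Write it as $x_0=f(x_1,x_2,x_3)=0$, with $\deg f=e\ge2$.

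The components of $\psi$ lie in the ideal $(x_0,f)^{k-2}$. Dividing by $x_0^{k-2}$ and putting $y=f/x_0$, we may write
\[
\psi=\sum_j y^jh_j(x),\qquad \deg h_j=2-j(e-1).
\]
For $e\ge4$ only $h_0$ survives, contrary to $k\ge3$.

For $e=3$ we get, up to a factor, $\psi=fc+x_0h$, where $c\neq0$ is a constant real vector and $h$ is quadratic. The identity $\langle\psi,\psi\rangle=0$ gives
\[
\langle c,c\rangle=0,\qquad\langle c,h\rangle=x_0\ell,\qquad\langle h,h\rangle=-2f\ell
\]
for a linear form $\ell$. Orthogonal real null vectors are proportional, so $h$ is proportional to $c$ at all real zeros of $\ell$. Thus $h$ is divisible by $\ell$ modulo $c$. The projection of $X$ from $c$ then lies in a $\PP^3$. So $X$ lies in a real $\PP^4$ and is a sphere, contrary to $g=4$.

Thus $e=2$, and $\psi$ is a quadratic map on the smooth quadric $x_0y=f$. The lines meeting $Z$ become lines on this quadric. So it contains real lines, and is equivalent to $R$.
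\end{proof}

\begin{proof}[Proof of Lemma~\ref{high}]
Case 1: $m=1$. Then $Y$ is the line $\varphi(C)$, so $g=2$ and the fibres have degree $2$. Their components are not linear. So the fibres through general real points are spheres.

Case 2: $m=2$. By Claim~\ref{numbers}(1) the lines $\varphi(C)$ depend on two parameters. So $Y=\PP^2$, $g=3$ and $d_1=4$. By \eqref{noline}, a real irreducible plane curve in $Q$ has degree $2$. Thus the image of $\Gamma$ is a nonplanar curve of genus $3$, and $d\ge6$. Hence $d_2\le16/6$. So a general fibre is an irreducible quadric of dimension $n-2$, and $d_2=2$. For general $y\in Y$ let $\Pi_y\cong\PP^{n-1}$ be the span of the fibre. The fibre equals $\Pi_y\cap Q$, so these spans are distinct.

Let $\Gamma'\subset S$ be the preimage of the line through general real points $y,y'\in Y$. It is mapped birationally onto a nonplanar quartic in $Q$, so its genus is at most $1$. On the other hand, $K_{\Gamma'}=(2M+F-L)|_{\Gamma'}$ has degree $F\cdot\Gamma'\ge0$. Hence $\Gamma'$ is an elliptic normal quartic disjoint from $F$, and $L=2M$ on $\Gamma'$. The four points of $\Gamma'$ over $y$ and $y'$ are therefore coplanar. In other words, a general subspace of codimension $n-2$ cuts $\Pi_y$ and $\Pi_{y'}$ in intersecting lines. So $\dim(\Pi_y\cap\Pi_{y'})=n-2$.

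Subspaces that meet pairwise in codimension one either lie in a common $\PP^n$ or contain a common $\PP^{n-2}$. The first is impossible, since $X$ is not linear. The projection from the common $\PP^{n-2}$ is real and equals $\theta\circ\varphi$, where $\theta\colon\PP^2\dashrightarrow\PP^{N-n+2}$ is birational onto its image. It maps the quartic $\Gamma'$ two-to-one onto the $\theta$-image of a general line. So $\deg\theta\le2$, and $X$ is a component of a Steiner $n$-fold.

Case 3: $m\ge3$. Apply Claim~\ref{birational}. If $Y$ is a quadric, it is smooth by Claim~\ref{numbers}(1), because all lines of a singular quadric threefold lie in its planes. It contains real lines, so $Y\cong R$. For $Y=R$ and for $Y=\PP^4$, the lines of $Y$ form an irreducible variety of dimension $3n-6$. So a general $\varphi(C)$ is a general line, and misses the base locus of $\varphi^{-1}$. Thus $\varphi^{-1}$ is quadratic. For $Y=\PP^3$ use Claim~\ref{space}.

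Finally, for a birational quadratic map $R\dashrightarrow X$, the sections of $K+2L$ are linear forms on $R$ vanishing on every base curve. Since $g\ge4$, there are no base curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Claim~\ref{exists} gives a family of dimension at least $3n-6$. If it is primitive, apply Lemmas~\ref{algebraic}, \ref{low} and~\ref{high}.

Otherwise an open part of $\Phi$ is foliated by level sets of a function constant on the arcs. A leaf has dimension $n'=n-1$ and contains at least a $(2n'-3)$-dimensional set of circles through each point. So it has a family of dimension at least $3n'-4$, which is primitive. For the leaf, Claim~\ref{numbers} gives $A\cdot C<0$ and $g=0$. By Lemma~\ref{low} the leaf is a piece of a sphere or of a Veronese surface. Being totally umbilic is a closed condition, so all leaves in some interval are of the same kind. This is case (a).
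\end{proof}

It remains to see which of these varieties fit into $S^4$. A \emph{quaternionic structure} on a coherent sheaf over a real variety is an antilinear lift $j$ of the conjugation with $j^2=-1$. It makes the cohomology groups, and the fibres over real points, into left $\HH$-modules. In particular, \emph{the Euler characteristic of a quaternionic sheaf is even}.

Regard the left module $\HH^2$ as $\CC^4$. Multiplication by $j$ gives a real structure on $Gr(2,4)$, whose real points are the quaternionic lines. This identifies $Gr(2,4)$ with $Q$ for $N=4$; a point $q\in\HH$ corresponds to the line $\HH\cdot(1,-q)$. Let $E^+$ be the tautological quotient bundle, and $E^-$ the dual of the tautological subbundle. Both are quaternionic with determinant $\cO(1)$. Their second Chern classes are the classes of the two families of planes in $Q$. These classes add up to the square of the hyperplane class, and a reflection of $S^4$ interchanges them. The standard basis of $\HH^2$ gives sections $e_1,e_2$ of $E^+$, and
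\begin{equation}\label{relation}
e_1=q\,e_2\quad\text{in the fibre over }q .
\end{equation}

\begin{lemma}\label{parity}
If $X$ is as in Lemma~\ref{low}, with $g=1$, $n\ge3$ and $N=n+1$, then $X$ is a cyclide.
\end{lemma}

\begin{proof}
Choose the hyperplane sections so that $X_3$ is mapped to a $4$-sphere, and let $E$ be the pullback of $E^+$ to $X_3$. The image of $X_3$ is cut out by a form of degree $d/2$, so $L\cdot c_2(E)=d/2$. On $X_3$ we have $K_{X_3}=A-2L$, and $A\cdot c_2(E)=0$ because $A$ is contracted. By Claim~\ref{sections}, $\chi(X_3,\cO)=1$ and $\chi(X_3,L)=d+2$. Comparing the Riemann--Roch formulas for $E$ and for $\cO\oplus L$, we get
\[
\chi(E)=\chi(\cO)+\chi(L)+\tfrac12(K_{X_3}-L)\cdot c_2(E)=3+d/4 .
\]
This is an even integer, and $d\in\{4,6,8\}$. So $d=4$.
\end{proof}

\begin{lemma}\label{quadric}
Let $N=4$, and let $\psi\colon R\dashrightarrow Q$ be a real quadratic map with finitely many base points. Then, possibly after a reflection of $S^4$, the map $\psi$ is given at general real points by the formula of Theorem~\ref{main}(5) or~(6).
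\end{lemma}

We use the following facts on a rank $2$ reflexive sheaf $\cG$ on a smooth projective threefold \cite{Ha}. It is locally free outside a finite set, $\cG^*\cong\cG\otimes(\det\cG)^{-1}$, and $H^1(\cG(t))=0$ for $t\ll0$. The sheaf $\mathcal Ext^1(\cG,\cO)$ has finite length, and the higher $\mathcal Ext$ sheaves vanish.

Let $H\cong\PP^1\times\PP^1$ be a general real hyperplane section of $R$ with real rulings. For a sheaf $\cG$ on $R$, write $\cG_H$ for its restriction, and put $\kappa(\cG)=c_2(\cG_H)$. Note that a quaternionic rank $2$ bundle on a real line has the form $\cO(a)^2$. Otherwise its summand of larger degree would be quaternionic of rank $1$, which is impossible over a real point.

\begin{claim}\label{sheaf}
Let $\cG$ be a quaternionic reflexive sheaf of rank $2$ on $R$ with $c_1=0$. Then $\kappa(\cG)$ is even and nonnegative. If $\kappa(\cG)=0$ or $H^0(\cG_H)\ne0$, then $\cG\cong\cO\otimes\HH$ as a quaternionic sheaf.
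\end{claim}

\begin{proof}
The bundle $\cG_H$ is trivial on the real lines of both rulings. So $H^0(\cG_H(a,b))=0$ for $a<0$, and by duality $H^2(\cG_H(a,b))=0$ for $a\ge-1$. The Riemann--Roch formula reads
\begin{equation}\label{rr}
\chi(\cG_H(a,b))=2(a+1)(b+1)-\kappa(\cG).
\end{equation}
Thus $\kappa(\cG)=h^1(\cG_H(-1,-1))$ is even and nonnegative. If it is zero, then $H^0(\cG_H)\ne0$.

Let $s\ne0$ be a section of $\cG_H$. The constant $s\wedge js$ is nonzero at any real point where $s\ne0$. So $\cG_H$ is trivial. Then all the maps $H^1(\cG(t-1))\to H^1(\cG(t))$ are onto, whence $H^1(\cG(-1))=0$. So $s$ extends to $R$. The sections $s,js$ trivialize $\cG$ outside a finite set, and by reflexivity everywhere.
\end{proof}

The quadric $R$ is the variety of Lagrangian planes $\Lambda$ in the complexification of the symplectic space $\R^4$. Let $\cS$ be its tautological subbundle. It is real, $H^0(\cS)=0$, and
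\[
0\to\cS\to\cO^4\to\cS^*\to0,\qquad \cS^*=\cS(1),\qquad \cS^*_H=\cO(1,0)\oplus\cO(0,1);
\]
see \cite{Ot}. The rank $4$ bundle $\cV=\cS^*\otimes_\CC\HH$ is quaternionic and globally generated. Its global sections are the $\R$-linear maps $\R^4\to\HH$, and its fibre over a real plane $\Lambda$ is $\operatorname{Hom}_\R(\Lambda,\HH)$.

\begin{claim}\label{two}
If $\cG$ is as in Claim~\ref{sheaf} and $\kappa(\cG)=2$, then outside a finite subset of $R$ there is an exact sequence of quaternionic sheaves
\[
0\to\cO\otimes\HH\to\cV\to\cG(1)\to0 .
\]
\end{claim}

\begin{proof}
First we find a nonzero section of $\cG\otimes\cS^*$. By Claim~\ref{sheaf} and \eqref{rr}, all cohomology of $\cG_H$ vanishes. The restriction sequences for real lines of the two rulings then give $H^1(\cG_H(a,b))=0$ for all $a,b\ge0$. So the maps $H^2(\cG\otimes\cS^*(t-1))\to H^2(\cG\otimes\cS^*(t))$ are injective for $t\ge1$. By Serre vanishing, $H^2(\cG\otimes\cS^*)=0$. Hence $h^0(\cG\otimes\cS^*)\ge\chi(\cG\otimes\cS^*)$.

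The tautological sequence and restriction to $H$ give
\[
\chi(\cG\otimes\cS^*)+\chi(\cG\otimes\cS)=4\chi(\cG),\qquad
\chi(\cG\otimes\cS^*)-\chi(\cG\otimes\cS)=4 .
\]
So $\chi(\cG\otimes\cS^*)=2\chi(\cG)+2$. By \eqref{rr} we have $\chi(\cG(-1))=\chi(\cG)$ and $\chi(\cG(-2))=\chi(\cG)+2$. Since $K_R=\cO(-3)$, Serre duality and the local-to-global spectral sequence for $\operatorname{Ext}$ give
\[
2\chi(\cG)+2=\chi(\cG(-1))+\chi(\cG(-2))=\operatorname{length}\mathcal Ext^1(\cG,\cO)\ge0 .
\]
As $\chi(\cG)$ is even, this number is positive, and the required section exists.

The section is a nonzero map $\cS^*\to\cG(1)$. It extends to a map $\cV\to\cG(1)$ commuting with $j$, which is onto at a general real point. Let $\cI$ be its image and $\cK$ its kernel. Both are quaternionic of rank $2$, and $\cK$ is reflexive. The sheaf $\cI\subset\cG(1)$ is globally generated and has even degree on a general real line. So $c_1(\cI)$ is $0$ or $2$. In the first case two general sections trivialize $\cI^{**}$, and we get a nonzero map $\cS^*\to\cO$, which is impossible. Thus $c_1(\cI)=2$ and $c_1(\cK)=0$.

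Now $\cI_H$ has finite colength $l$ in $\cG(1)_H$, and $c_2(\cG(1)_H)=\kappa(\cG)+2=4$. Hence
\[
4=c_2(\cV_H)=\kappa(\cK)+c_2(\cI_H)=\kappa(\cK)+4+l .
\]
By Claim~\ref{sheaf}, $l=0$ and $\cK\cong\cO\otimes\HH$. Since $l=0$, the quotient $\cG(1)/\cI$ has finite support.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{quadric}]
Extend $\psi^*E^\pm$ across the base points to reflexive sheaves $\cE^\pm$, and put $\kappa^\pm=\kappa(\cE^\pm(-1))$. We have $c_2(\cE^\pm_H)=\kappa^\pm+2$, and these two numbers add up to $\cO_H(2)^2=8$. So $\kappa^++\kappa^-=4$. After a reflection, $\kappa^+$ is $0$ or $2$.

If $\kappa^+=0$, then $\cE^+\cong\cO(1)\otimes\HH$. The sections $e_1,e_2$ become linear maps $a,b\colon\R^5\to\HH$. By \eqref{relation}, $a(x)=\psi(x)b(x)$. This is formula (5).

If $\kappa^+=2$, apply Claim~\ref{two}. Outside a finite set, $\cE^+$ is the quotient of $\cV$ by the quaternionic span of a section $\sigma$. Removing a finite set from the smooth threefold $R$ changes neither $H^0(\cV)$ nor $H^1(\cO)=0$. So $e_1,e_2$ lift to sections $\rho,\tau$ of $\cV$. By \eqref{relation}, the point $q=\psi(\Lambda)$ satisfies $(\rho-q\tau)|_\Lambda=r\sigma|_\Lambda$ for some $r\in\HH$. For general real $\Lambda$ the restrictions of $\tau$ and $\sigma$ are independent over $\HH$, so the solution is unique. This is formula (6).
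\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An infinite real algebraic set has positive dimension. So Claim~\ref{exists} gives a family of dimension at least $3$. If it is imprimitive, we get type (2) or (3), as in the proof of Theorem~\ref{general}. If it is primitive and $g\le1$, we get type (1) by Lemmas~\ref{low} and~\ref{parity}. If $g\ge2$, Lemmas~\ref{high} and~\ref{quadric} give one of the types (2), (4), (5), (6).
\end{proof}

\section{Variations}\label{variations}

We first turn to Koll\'ar's problem. Call an irreducible real algebraic set $X\subset S^N$ \emph{circle-connected} if the pairs of points joined by a circle lying in $X$ are Zariski dense in $X\times X$. No smoothness is assumed.

\begin{theorem}\label{kollar}
A circle-connected threefold in $S^N$ is a sphere, or a cyclide in a $4$-sphere, or a birational quadratic image of $\R\PP^3$, or a birational Hermitian image of the zero set of an indefinite Hermitian form in $\CC\PP^2$.

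A circle-connected fourfold in $S^N$ is a sphere, or a cyclide in a $5$-sphere, or a birational quadratic image of $\R\PP^4$, or a birational Hermitian image of $\CC\PP^2$, or a component of a Steiner fourfold, or a variety with curve sections of genus $2$ swept out by a pencil of $3$-spheres.
\end{theorem}

\begin{proof}
The triples $(p,C,q)$ with $p,q\in C\subset X$ form a semialgebraic set dominating $X\times X$. So the smooth part of $X$ has a family of dimension at least $2n-2$ whose arcs through a general point sweep out an $n$-dimensional set. Such a family is primitive. For $n\le4$ we have $2n-2\ge3n-6$, so Lemmas~\ref{low} and~\ref{high} apply. For $n=3$, Claim~\ref{numbers} gives $A\cdot C\le0$, and hence $g\le1$.
\end{proof}

Conversely, all the quadratic and Hermitian images in this theorem are circle-connected. The circles come from the lines in $\R\PP^n$, and from circles in the complex lines of $\CC\PP^2$. For the remaining types we do not determine which individual real members are circle-connected.

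Next we show that the exceptional types (3), (5), (6) have no counterparts among hypersurfaces of higher dimension.

\begin{theorem}\label{higher}
Let $n\ge4$. Suppose that an analytic hypersurface in $\R^{n+1}$ contains a set of circles of dimension at least $2n-5$ through each of its points. Then a nonempty open part of it lies in a cyclide, or in a Steiner hypersurface, or in the union of a one-parameter analytic family of $(n-1)$-spheres.
\end{theorem}

\begin{proof}
By the proof of Theorem~\ref{general} and by Lemma~\ref{parity}, it suffices to exclude case (3) of Lemma~\ref{high} for $N=5$. We adapt a computation of Timorin \cite{Ti1}.

Near a general real point, choose affine coordinates in the source and Euclidean coordinates in the target so that the map fixes the origin and its differential is the inclusion $\R^4\subset\R^5$. Being quadratic as a map to $Q$, it has the form $x\mapsto (x+B(x))/u(x)$, where $B$ is homogeneous quadratic, $u(0)=1$, and $|x+B|^2/u$ is a polynomial of degree at most $2$. This polynomial must be $|x|^2$. So $\langle x,B\rangle$ and $|B|^2$ are divisible by $|x|^2$. Write $B=(B_0,b)\in\R^4\oplus\R$. Then $2b$ is the second fundamental form.

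Identify $\CC^4$ with the $2\times2$ matrices so that $|x|^2=\det x$. At a null vector $x=\xi\eta^T$ we have $B_0\perp x$, so $B_0=\xi\beta^T+\alpha\eta^T$. The functions $s=\det(\xi,\alpha)$ and $s'=\det(\beta,\eta)$ are well-defined forms in $(\xi,\eta)$ of bidegrees $(3,1)$ and $(1,3)$, and
\[
ss'=\det B_0=-b^2 .
\]
Suppose that $b$ is not identically zero on the null quadric $\PP^1\times\PP^1$. Then $s$ and $s'$ have the same squarefree part, necessarily of bidegree $(1,1)$. So $s$ is the product of this part and the square of a linear form in $\xi$. Conjugation preserves each ruling of the null quadric, and therefore preserves the divisor of $s$. Hence the linear form defines a real line on a quadric without real points, which is absurd.

Thus $b$ is a multiple of $|x|^2$. So a general point is umbilic and $X$ is a sphere, contrary to $g=5$.
\end{proof}

We end by checking that the six types of Theorem~\ref{main} occur.

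\begin{example}\label{ex1}
Hypersurfaces of types (2) and (3), and a general cyclide in $\R^4$, contain infinitely many circles through each point.
\end{example}

\begin{proof}
Spheres and Veronese surfaces already have this property. A general cyclide is the base locus of a general pencil of quadrics containing $Q$. Along the pencil the signature changes in unit steps from $(5,1)$ to $(1,5)$. A member of signature $(3,3)$ has one-parameter families of real planes through each real point, and almost all of these planes cut $Q$ in circles.
\end{proof}

\begin{example}\label{ex2}
Let $\theta_0,\dots,\theta_3$ be general real quadratic forms in three variables such that $f=\theta_0^2-\theta_1^2-\theta_2^2-\theta_3^2$ is positive. The points
\[
(\theta_0(u):\dots:\theta_3(u):y_1:y_2),\qquad y_1^2+y_2^2=f(u),
\]
form a Steiner hypersurface of degree $8$ with infinitely many circles through each point. It is not of types (1)--(3).
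\end{example}

\begin{proof}
On each real line of the $u$-plane write $f=|w|^2$, with a complex quadratic form $w$. For each real constant $\alpha$, the equation $y_1+iy_2=e^{i\alpha}w(u)$ defines a circle.

The surface $W=\theta(\PP^2)$ is a quartic with finitely many lines and with normalization $\theta$. The hypersurface is the section of the cone over $W$ by $Q$, so it has degree $8$. Consider a sphere or a Veronese surface lying in it. If this surface is projected onto $W$, then by degree it is a Veronese surface and the projection is the normalization. Then $y_1,y_2$ are quadratic forms in $u$, and $f$ is reducible over $\CC$, which is false for general $\theta$. Otherwise the surface is the preimage of a curve in $W$ of half its degree. For a sphere this is one of finitely many lines. For a Veronese surface it would be a conic spanning $\PP^3$.
\end{proof}

\begin{example}\label{ex3}
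For general $a,b$ and general $\rho,\sigma,\tau$, the Hopf and the Lagrangian hypersurface contain infinitely many circles through each point and have degrees $8$ and $12$, respectively. The first is not of types (1)--(4), and the second is not of types (1)--(5).
\end{example}

\begin{proof}
The Hopf map $\psi\colon R\dashrightarrow Q$ is given by the six maximal minors of a general map $\cO^4\to\cO(1)^2$. The Lagrangian map is given by those six maximal minors of a general map $\cO^2\oplus\cO^4\to\cV$ which involve both columns of $\cO^2$. In both cases the minors are sections of $\cO(2)$. So the real lines of $R$, which pass through each real point in a one-parameter family, are taken to circles.

The target bundles are globally generated. By generic transversality the base scheme is therefore finite and reduced, and its length is given by the Porteous formula. For the Hopf map it is $4\deg R=8$. For the Lagrangian map there are $c_3(\cV)=2$ points where $\cO^2\to\cV$ drops rank, and $-c_3(\cS\oplus\cS)=2$ further points where $\cO^6\to\cV$ drops rank.

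The map $\psi$ is birational onto its image. Indeed, it extends to $\PP^4$ or to $Gr(2,4)$, where $R$ is a general member of a very ample system. So it suffices to find one choice of the data for which the extension is generically finite. For the Hopf map take $a=x_1+x_2i+x_3j+x_4k$ and $b=x_5$. For the Lagrangian map, in coordinates $z_1,\dots,z_4$ on $\R^4$, take $\rho=z_3+z_4i$, $\tau=z_1$ and $\sigma=z_1j+z_2$. On the plane spanned by $(1,0,x_1,x_2)$ and $(0,1,x_3,x_4)$, system \eqref{system} gives $q=x_1+x_2i-(x_3+x_4i)j$, which is a diffeomorphism. Thus the degrees are $16-8=8$ and $16-4=12$.

On the blow-up of $R$ at the base points, $A=K+2L$ is the pullback of $\cO(1)$. So $g=5$. A cyclide has $g\le1$. A Steiner hypersurface has $g\le3$, because its general curve section is a component of a quadric section of $W$. This excludes types (1) and (4). For any family of dimension at least $3$, Claim~\ref{numbers}(3) gives $A\cdot C\le1$, so the family is an open set of lines of $R$. The lines through a point span the tangent space, so the family is primitive. This excludes types (2) and (3).

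Finally, lying in a quartic section of $Q$ is a closed condition on $(a,b)$, and it holds for general $(a,b)$. So every Hopf hypersurface has degree at most $8$, and a general Lagrangian hypersurface is not of type (5).
\end{proof}

\end{document}
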